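\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dbars}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\LW}{\mathfrak{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{A power saving in Mahler's problem below $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How close can the Mahler measure of a polynomial with $n$ coefficients $\pm1$ come to its $L_q$ norm?
For $q=2$ this is Mahler's problem.
The recent construction of ultraflat Littlewood polynomials shows that the ratio can tend to $1$, but it supplies no rate.
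We prove that for every $q<2$ the largest ratio is $1-n^{-\Theta(1)}$.
We also construct Littlewood polynomials of Mahler measure $(1-o(1))\sqrt n$ whose modulus is constant up to a relative error $n^{-c/\log\log n}$ in $L_1$.
The main tool is a rounding procedure, built from Legendre symbols and a linear code, which concentrates the rounding error on a very small part of the circle.
For the power saving, we apply it to a smoothed Turyn polynomial with shift $1/4$, which has exactly constant modulus.
We obtain no rate at $q=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $e(u)=e^{2\pi iu}$.
For a polynomial $f$ and $q>0$, put
\[
\dbars{f}_q=\Bigl(\int_0^1\abs{f(e(u))}^q\,du\Bigr)^{1/q},
\qquad
M(f)=\exp\int_0^1\log\abs{f(e(u))}\,du.
\]
The \textit{Mahler measure} $M(f)$ never exceeds $\dbars f_q$, and equality holds just when $\abs f$ is constant on the unit circle.
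Each ratio $M(f)/\dbars f_q$ is thus a measure of flatness.

Mahler \cite{Mahler} studied the largest measure attainable with bounded coefficients.
For complex coefficients of modulus one, Fielding \cite{Fielding} proved that $M(f)/\dbars f_2$ can tend to $1$.
Beller and Newman \cite{BN} showed that the difference can be as small as a negative power of the degree.

Let $\LW_n$ be the set of \textit{Littlewood polynomials} of degree $n-1$, those whose coefficients are all $\pm1$, and define
\[
\delta_q(n)=1-\max_{f\in\LW_n}\frac{M(f)}{\dbars f_q}.
\]
\textit{Mahler's problem} \cite[Problem P10]{Borwein} asks whether $\delta_2(n)$ stays away from $0$.
Several families have been examined in this connection.
The limit of $M(f)/\dbars f_2$ is about $0.74$ for the Fekete polynomials, by Klurman, Lamzouri, and Munsch \cite{KLM}.
It is $\sqrt{2/e}=0.857\ldots$ for the Rudin--Shapiro polynomials, by Erd\'elyi \cite{Erdelyi}.
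Mossinghoff \cite{Moss} determined the limit for the Turyn polynomials, which are cyclic shifts of Fekete polynomials, and estimated it as $0.951$ when the shift is a quarter of the length.
Bober, Klurman, and Shala \cite{BKS} reached about $0.954$ with generalized Turyn polynomials.

In 2026, OpenAI \cite{OAI1,OAI2} constructed ultraflat Littlewood polynomials of every large length.
Hence $\delta_q(n)\to0$ for every $q$, and it remains to find the rate.
Those papers give none.
They fix a large auxiliary structure, including a nearly perfect matching in a hypergraph, before letting $n$ tend to infinity.

In this article we show that for $0<q<2$ the decay is polynomial, as it is for complex coefficients.
There is $c_q>0$ such that
\begin{equation}\label{eqnMain}
c_qn^{-4}\le\delta_q(n)\le n^{-c_q}
\end{equation}
for all large $n$.
The content lies in the upper bound.
The polynomials behind it have nearly constant modulus outside a set of measure $n^{-c}$.
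That modulus may be taken larger than $n^{1/2-\eta}$ for any fixed $\eta>0$, but it is $o(\sqrt n)$.

At the cost of a factor $\log\log n$ in the exponent, we can also keep the modulus asymptotically as large as possible.
We find $f_n\in\LW_n$ such that, for every $q<2$ and all large $n$,
\begin{equation}\label{eqnSecond}
\frac{M(f_n)}{\dbars{f_n}_2}=1-o(1),
\qquad
\frac{M(f_n)}{\dbars{f_n}_q}\ge1-n^{-c_q/\log\log n}.
\end{equation}
Our results stop short of the classical exponent: we prove no rate for $\delta_2(n)$, and none for the merit factor.

Like the constructions in \cite{OAI1,OAI2}, ours begins with a flat polynomial having coefficients in $[-1,1]$ and rounds them to signs.
There the coefficients are nearly signs already, so that the rounding error can be made uniformly small.
We allow coefficients that are far from $\pm1$.
The error then has $L_2$ norm of order $\sqrt n$, however we round.
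We make its $L_1$ norm small instead.

To do this, we take coefficients that are essentially a product of many Legendre symbols times a slowly varying function.
We then use the \textit{same} Legendre symbols, combined through a linear code, in place of the coin tosses of a random rounding.
In each resulting term of the error, a fixed proportion of the symbols cancel.
The term then has a much shorter effective period, and its Fourier transform is concentrated.

Several ingredients are borrowed.
The code is of Gilbert--Varshamov type, and the sampling step is Maurey's empirical method.
The smooth window is Meyer's.
The cancellation between its neighboring translates is the principle of offset quadrature modulation \cite{Saltzberg}, and here it comes from the quarter shift studied in \cite{Moss}.
The idea of confining unwanted frequencies to a small set by means of many small primes was suggested by the arithmetic Kakeya sets of Green and Ruzsa \cite{GR}.
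The proof of \eqref{eqnMain} is independent of \cite{OAI1,OAI2}.
The proof of \eqref{eqnSecond} uses two lemmas from \cite{OAI2} and adapts the construction given there.

Section~\ref{secProps} contains the estimates for Legendre symbols and the rounding lemma.
Section~\ref{secResults} states the main results.
The two theorems are proved in Sections~\ref{secPower} and~\ref{secFull}.
Section~\ref{secCor} deduces \eqref{eqnMain} and \eqref{eqnSecond}, and Section~\ref{secFuture} discusses what is left open.

\section{Legendre symbols and rounding}\label{secProps}

For $h\in\ell^2(\Z)$ and $\mu\in L^2(\R)$ we write
\[
\hat h(u)=\sum_{x\in\Z}h(x)e(xu),\qquad \hat\mu(y)=\int_\R\mu(t)e(ty)\,dt.
\]
Norms of $\hat h$ are taken over $\T=\R/\Z$.

If $h(x)=\sum_{\xi\bmod Q}\gamma_\xi e(\xi x/Q)$ is periodic, set $\dbars h_W=\sum\abs{\gamma_\xi}$.
This norm is submultiplicative, and $\dbars h_W\le\sqrt Q\max\abs h$ by Parseval's formula.
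If $I$ is an interval of at most $B$ integers, then $\abs{\hat\one_I(u)}\le\min(B,1/(2\abs u))$ for $\abs u\le1/2$, and so
\begin{equation}\label{eqnInterval}
\dbars{\widehat{h\one_I}}_1\le(1+\log B)\dbars h_W.
\end{equation}

Let $k\ge1$ and $P\ge4k^2$.
Let $p_1,\dots,p_k$ be distinct primes in $[P,2P]$, all congruent to $1$ modulo $4$, and put $Q=p_1\cdots p_k$.
Let $\chi_j$ be the Legendre symbol modulo $p_j$, and let $z_j$ be the same function with each value $0$ replaced by $1$.
For $S\subseteq\{1,\dots,k\}$, write $\chi_S=\prod_{j\in S}\chi_j$ and $z_S=\prod_{j\in S}z_j$.
Define
\begin{equation}\label{eqng}
g=\prod_{j=1}^k\bigl(\chi_j+p_j^{-1/2}\bigr)=\sum_Sw_S\chi_S,
\qquad w_S=\prod_{j\notin S}p_j^{-1/2}.
\end{equation}
Then
\[
\abs g\le w:=\sum_Sw_S\le\exp(k/\sqrt P)\le2.
\]

\begin{lemma}\label{lemGauss}
There is a $Q$-periodic function $\sigma:\Z\to\{\pm1\}$ with the following property.
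Suppose that $\mu\in L^2(\R)$ is continuous and that $\hat\mu$ is bounded with compact support.
If $F(x)=g(x)\mu(x/Q)$, then almost everywhere
\[
\hat F(u)=\sqrt Q\sum_{\xi\in\Z}\sigma(\xi)\hat\mu(Qu-\xi).
\]
\end{lemma}

\begin{proof}
Gauss' formula gives
\[
\chi_j(x)+p_j^{-1/2}=p_j^{-1/2}\sum_{\xi\bmod p_j}z_j(\xi)e(-\xi x/p_j).
\]
By the Chinese remainder theorem, $g(x)=Q^{-1/2}\sum_{\xi\bmod Q}\sigma(\xi)e(-\xi x/Q)$ for certain signs $\sigma(\xi)$.
By Fourier inversion, the sequence $\mu(x/Q)$ has transform $Q\sum_{l\in\Z}\hat\mu(Qu-Ql)$.
The statement follows.
\end{proof}

The next lemma measures the gain from cancelling symbols.

\begin{lemma}\label{lemCancel}
Let $A\subseteq\{1,\dots,k\}$, $\nu\in\{1,2\}$, and $c\in\Z$.
Then
\[
\sum_Sw_S\dbars{z_A\,\chi_S(\cdot-c)^\nu}_W\le2^k\sqrt Q\,\Bigl(\frac2{\sqrt P}\Bigr)^r,
\]
where $r=\abs A$ if $(c,\nu)=(0,1)$, $r=k-\abs A$ if $(c,\nu)=(0,2)$, and $r=0$ otherwise.
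\end{lemma}

\begin{proof}
Put $a_j=\one_A(j)$.
By submultiplicativity, the sum is at most
\[
\prod_{j=1}^k\Bigl(\dbars{z_j^{a_j}\chi_j(\cdot-c)^\nu}_W+p_j^{-1/2}\dbars{z_j^{a_j}}_W\Bigr).
\]
Each factor is at most $\sqrt{p_j}+1\le2\sqrt{p_j}$.
If $c=0$ and $a_j+\nu=2$, then $z_j^{a_j}\chi_j^\nu=1-\one_{p_j\Z}$, which has norm at most $2$.
The factor is then at most $3\le2\sqrt{p_j}\cdot2/\sqrt P$.
\end{proof}

We also need to multiply such estimates across the digits of an integer.

\begin{lemma}\label{lemDigits}
If $h_0,\dots,h_{d-1}$ are supported in $\{0,\dots,B-1\}$, then
\[
\int_0^1\prod_{i=0}^{d-1}\abs{\hat h_i(B^iu)}\,du\le\prod_{i=0}^{d-1}8\dbars{\hat h_i}_1.
\]
\end{lemma}

\begin{proof}
On an interval of length $1/B$, a differentiable function is bounded by its mean modulus plus its variation.
Together with Bernstein's inequality in $L_1$, this shows that for every $v$
\[
\frac1B\sum_{j=0}^{B-1}\Bigl|\hat h_0\Bigl(\frac{v+j}B\Bigr)\Bigr|
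\le\dbars{\hat h_0}_1+\frac1B\dbars{\hat h_0'}_1\le(1+2\pi)\dbars{\hat h_0}_1.
\]
Substitute $v=Bu$ and use induction on $d$.
\end{proof}

We now give the rounding procedure.
In its statement $z_1,\dots,z_m$ may be any functions with values $\pm1$, and again $z_A=\prod_{j\in A}z_j$.

\begin{lemma}\label{lemRound}
Let $X$ be an interval of $n$ integers, let $m\ge40$, and put $s=\floor{m/20}$.
Let $z_1,\dots,z_m:X\to\{\pm1\}$.
Let $G=\sum_T\pi_TT$ be a finite combination of functions $T:X\to\{0,\pm1\}$, with $\pi_T\ge0$ and $\sum\pi_T\le1$.
Suppose that
\begin{equation}\label{eqnHyp}
\sum_T\pi_T\dbars{\widehat{z_AT^\nu}}_1\le\Delta
\end{equation}
whenever $\nu=1$ and $\abs A\ge m/3$, and whenever $\nu=2$ and $\abs A\le2m/3$.
Then there is $h:X\to\{\pm1\}$ with
\[
\dbars{\hat h-\hat G}_1\le2^{-s/2}\sqrt n+2^{s+1}\Delta+1+\log n.
\]
\end{lemma}

\begin{proof}
Given $v_1,\dots,v_m\in\F_2^s$, put $A(a)=\{j:a\cdot v_j=1\}$ for $a\in\F_2^s$.
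If the $v_j$ are chosen uniformly and independently and $a\ne0$, then Hoeffding's inequality shows that $\abs{A(a)}$ lies outside $[m/3,2m/3]$ with probability at most $2e^{-m/18}$.
Since $2^{s+1}e^{-m/18}<1$, we may fix the $v_j$ so that
\[
m/3\le\abs{A(a)}\le2m/3\qquad(a\ne0).
\]
Let $\omega(x)\in\F_2^s$ be the sum of those $v_j$ for which $z_j(x)=-1$.
Then $(-1)^{a\cdot\omega(x)}=z_{A(a)}(x)$.

By including the zero function among the $T$, we may assume that $\sum\pi_T=1$.
Choose independent random functions $T_b$, for $b\in\F_2^s$, each with law $\pi$, and set
\[
h(x)=1+T_{\omega(x)}(x)-T_{\omega(x)}(x)^2\qquad(x\in X).
\]
This takes only the values $\pm1$.
Expanding the condition $\omega(x)=b$ in characters, we obtain
\[
h=\one_X+\sum_{a\in\F_2^s}2^{-s}\sum_{b\in\F_2^s}(-1)^{a\cdot b}\bigl(z_{A(a)}T_b-z_{A(a)}T_b^2\bigr).
\]
The part with $a=0$ that is linear in the $T_b$ is $2^{-s}\sum_bT_b$.
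At each point it has mean $G(x)$ and variance at most $2^{-s}$.
By Parseval's formula, the expected $L_1$ distance of its transform from $\hat G$ is at most $2^{-s/2}\sqrt n$.
Each of the other $2^{s+1}-1$ averages over $b$ has a transform of expected $L_1$ norm at most $\Delta$, by \eqref{eqnHyp}.
Finally, $\dbars{\hat\one_X}_1\le1+\log n$.
Some choice of the $T_b$ therefore satisfies the stated bound.
\end{proof}

\section{Mahler measure and $L_q$ norms}\label{secResults}

Our two theorems assert that $\abs f$ can be extremely close to a constant in $L_1$.
The first gives a power saving.

\begin{theorem}\label{thmPower}
For every $R\ge1$ there is $c>0$ such that, for every sufficiently large $n$, there exist $f\in\LW_n$ and a number $\lambda$ with $n^{-1/(4R)}\le\lambda\le n^{-c}$ and
\[
\bigl\lVert\,\abs f-\lambda\sqrt n\,\bigr\rVert_1\le\lambda^R\sqrt n.
\]
\end{theorem}

In the second, the constant is asymptotically the largest that Parseval's formula permits.

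\begin{theorem}\label{thmFull}
For every sufficiently large $n$ there exist $f\in\LW_n$ and $\lambda_n\le1$, with $\lambda_n\to1$, such that
\[
\bigl\lVert\,\abs f-\lambda_n\sqrt n\,\bigr\rVert_1\le n^{-1/(300\log\log n)}\sqrt n.
\]
\end{theorem}

An $L_1$ estimate does not control the Mahler measure by itself, since $\abs f$ could be extremely small on the exceptional set.
We exclude this by changing $O(\log n)$ coefficients, and so obtain the following.

\begin{cor}\label{corMain}
For each $0<q<2$ there is $c_q>0$ such that the following statements hold.
\begin{enumerate}
\item[(i)] For all sufficiently large $n$, we have $c_qn^{-4}\le\delta_q(n)\le n^{-c_q}$.
\item[(ii)] There are $f_n\in\LW_n$, independent of $q$, such that $M(f_n)/\sqrt n\to1$ and, for all sufficiently large $n$,
\[
M(f_n)\ge\bigl(1-n^{-c_q/\log\log n}\bigr)\dbars{f_n}_q.
\]
\end{enumerate}
\end{cor}

\section{Proof of Theorem~\ref{thmPower}}\label{secPower}

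We use the primes of Section~\ref{secProps}, with $k\ge40$ a multiple of $20$, and an even integer $L\ge8$.
Put $B=LQ$.
The parameters $L$, $k$, and $P$ will be chosen at the end, in that order, in terms of $R$ alone.
The constants $C_0$, $C_1$, $C_2$ below are absolute and at least $1$.

\subsection{A smoothed Turyn polynomial}
Fix a real function $\beta$ of Gevrey class $3/2$ with $\beta(y)=0$ for $y\le1/3$ and $\beta(y)+\beta(1-y)=1$.
Define the real even function $\phi$ by $\hat\phi(y)=\cos(\frac\pi2\beta(\abs y))$.
Then $\hat\phi$ is supported in $[-2/3,2/3]$, and
\[
\hat\phi(y)^2+\hat\phi(y-1)^2=1\qquad(0\le y\le1).
\]
A compactly supported function of Gevrey class $3/2$ has Fourier transform $O(\exp(-c\abs t^{2/3}))$ for some $c>0$; see \cite{DH} for this standard construction.
Hence $\mu(t)=\phi(t-L/2-1/4)$ satisfies
\begin{equation}\label{eqnDecay}
\abs{\mu(t)}+\abs{\mu'(t)}\le C_0\exp\bigl(-\abs{t-L/2}^{1/2}\bigr).
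\end{equation}

Let $F(x)=g(x)\mu(x/Q)$.
At most two consecutive terms in Lemma~\ref{lemGauss} are nonzero.
Since $\hat\mu(y)=e((L/2+1/4)y)\hat\phi(y)$ and $L$ is even, their ratio is purely imaginary.
Their squared moduli therefore add, and $\abs{\hat F}=\sqrt Q$ everywhere.

For $d\ge2$, define the real sequence $H$ by
\begin{equation}\label{eqnH}
\hat H(u)=\prod_{i=0}^{d-1}\hat F(B^iu),\qquad\text{so that}\qquad\abs{\hat H}=Q^{d/2}.
\end{equation}

\subsection{Carries}
The value $H(x)$ is the sum of $\prod_iF(y_i)$ over all $y\in\Z^d$ with $\sum y_iB^i=x$.
Given $y$, put $c_0=0$, and define digits $0\le x_i<B$ and carries $c_{i+1}\in\Z$ by
\[
y_i+c_i=x_i+Bc_{i+1}\qquad(0\le i<d).
\]
This is a bijection from the vectors $y$ to the choices of digits and of $\mathbf c=(c_1,\dots,c_d)\in\Z^d$.
Thus $H=\sum_{\mathbf c}H_{\mathbf c}$, where $H_{\mathbf c}$ is supported on $[c_dB^d,(c_d+1)B^d)$ and
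\begin{equation}\label{eqnHc}
H_{\mathbf c}\Bigl(c_dB^d+\sum_{i<d}x_iB^i\Bigr)=\prod_{i<d}F(x_i-c_i+Bc_{i+1}).
\end{equation}

Put $N(\mathbf c)=\sum_{i=1}^d\abs{c_i}^{1/2}$, and let $H'$ be the sum of those $H_{\mathbf c}$ with $N(\mathbf c)\le d/10$.
Then $H'$ is supported in an interval of $d^2B^d$ integers.

\begin{lemma}\label{lemCarry}
We have $\dbars{\hat H-\hat H'}_2\le\bigl(C_2\sqrt L\,e^{-\sqrt L/30}\bigr)^dQ^{d/2}$.
\end{lemma}

\begin{proof}
Put $v_i=y_i-B/2$.
Then $c_{i+1}$ is an integer nearest to $(v_i+c_i)/B$, so $\abs{c_{i+1}}\le2\abs{v_i+c_i}/B$.
Taking square roots and summing, we find
\[
N(\mathbf c)\le(2/B)^{1/2}\Bigl(\sum_i\abs{v_i}^{1/2}+N(\mathbf c)\Bigr).
\]
As $B\ge8$, this implies $\sum_i\abs{v_i/Q}^{1/2}\ge(L/8)^{1/2}N(\mathbf c)$.
By \eqref{eqnDecay},
\[
\dbars{\hat H_{\mathbf c}}_2\le B^{d/2}(2C_0)^d\exp\bigl(-(L/8)^{1/2}N(\mathbf c)\bigr).
\]
The sum of the last factor over all $\mathbf c$ with $N(\mathbf c)>d/10$ is at most
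\[
\exp\Bigl(-\bigl((L/8)^{1/2}-1\bigr)\frac d{10}\Bigr)\Bigl(\sum_{c\in\Z}e^{-\abs c^{1/2}}\Bigr)^d.
\]
Since $10\sqrt8<30$, the lemma follows.
\end{proof}

\subsection{Preparing to round}
Fix integers $c$ and $c'$.
By summation by parts, the function $x\mapsto\mu((x-c+Bc')/Q)$ on $\{0,\dots,B-1\}$ is a linear combination of indicator functions of intervals.
The absolute values of the coefficients sum to at most
\[
V(c,c')=\abs{\mu(Lc'-c/Q)}+\int_0^L\abs{\mu'(Lc'-c/Q+t)}\,dt.
\]
By \eqref{eqnDecay}, $\sum_{c'}V(c,c')\le C_1$ for every $c$.
Summing successively over $c_d,\dots,c_1$ gives
\begin{equation}\label{eqnV}
\sum_{\mathbf c}\prod_{i<d}V(c_i,c_{i+1})\le C_1^d.
\end{equation}

Insert these combinations and \eqref{eqng} into \eqref{eqnHc}, and recall that $Q\mid B$.
We find that $G=(2C_1)^{-d}H'$ has the form $\sum\pi_TT$, with $\pi_T\ge0$ and $\sum\pi_T\le1$.
Each $T$ is supported on one block of $B^d$ integers, where it is given by
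\[
T(x)=\pm\prod_{i<d}\chi_{S_i}(x_i-c_i)\one_{I_i}(x_i)
\]
for some sets $S_i$, some intervals $I_i$, and some $\mathbf c$ with $N(\mathbf c)\le d/10$.

In Lemma~\ref{lemRound} we use the $m=kd$ functions $x\mapsto z_j(x_i)$, where $x_0,\dots,x_{d-1}$ are the digits of $x$ modulo $B^d$.
Thus $s=kd/20$.
A set $A$ of pairs $(i,j)$ corresponds to sets $A_0,\dots,A_{d-1}\subseteq\{1,\dots,k\}$.
Apply Lemma~\ref{lemDigits} to $z_AT^\nu$, and then apply \eqref{eqnInterval} and Lemma~\ref{lemCancel} to each digit.
At most $d/10$ of the $c_i$ are nonzero.
In either case of \eqref{eqnHyp}, the exponents $r$ from Lemma~\ref{lemCancel} therefore sum to at least $m/3-m/10\ge m/5$.
Together with \eqref{eqnV}, this shows that \eqref{eqnHyp} holds with
\begin{equation}\label{eqnDelta}
\Delta=\Bigl(4(1+\log B)\,2^k\,(2/\sqrt P)^{k/5}\Bigr)^dQ^{d/2}.
\end{equation}

\subsection{Choice of parameters}
Put $K=4C_1\sqrt L$.
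First choose $L$ so that
\[
C_2\sqrt L\,e^{-\sqrt L/30}\le K^{-R-1}.
\]
Next choose $k$ so that $2^{-k/40}\le K^{-R-1}$.
Finally choose $P\ge4k^2$ so large that $[P,2P]$ contains $k$ primes congruent to $1$ modulo $4$, that $B\ge K^{4R+4}$, and that
\[
2^{k/20}\cdot4(1+\log B)\,2^k\,(2/\sqrt P)^{k/5}\le K^{-R-1}.
\]
This is possible because $\log B\le\log L+k\log(2P)$.

Given a large $n$, let $d$ be the largest integer with $d^2B^d\le n$.
Then $n\le(4B)^d$.
Put
\[
\lambda=\frac{Q^{d/2}}{(2C_1)^d\sqrt n}.
\]
We have $K^{-d}\le\lambda\le2^{-d}$.
Hence $n^{-1/(4R)}\le\lambda\le n^{-c}$, with $c=\log2/\log(4B)$.

Apply Lemma~\ref{lemRound} on an interval of $n$ integers containing the support of $G$.
Let $f\in\LW_n$ have the resulting signs as its coefficients.
For large $n$ we have $1+\log n\le n^{1/4}\le K^{-(R+1)d}\sqrt n$.
By \eqref{eqnH}, Lemma~\ref{lemCarry}, and \eqref{eqnDelta}, and since $Q^{d/2}\le\sqrt n$,
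\[
\bigl\lVert\,\abs f-\lambda\sqrt n\,\bigr\rVert_1\le5K^{-(R+1)d}\sqrt n\le\lambda^R\sqrt n.
\]
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thmFull}}\label{secFull}

Each digit in Section~\ref{secPower} costs a constant factor in $\lambda$.
We now use a single digit with many primes, and we replace $\phi$ by a window that loses almost nothing.

\subsection{An efficient window}
We quote the following two results.
They are the signed interval packing lemma and the lemma on spreading with equal coefficient magnitudes, from Sections 5 and 4 of \cite{OAI2} respectively.
The first is proved in \cite[Section~3]{OAI1}.

\begin{lemma}[OpenAI]\label{lemQuote}
\leavevmode
\begin{enumerate}
\item[(a)] Let $a_1,\dots,a_r\in\Z^m\setminus\{0\}$ be pairwise nonparallel, with $r\ge2$.
Let $l_1,\dots,l_r>0$ satisfy $2\sum l_i<1$.
There are an integer $N\ge1$ and points $\theta_1,\dots,\theta_N\in\T^m$ such that the $2rN$ closed arcs with centers $\pm a_i\cdot\theta_h$ and lengths $l_i/N$ are pairwise disjoint.
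\item[(b)] Let $\mathcal B\subset\R\setminus\{0\}$ be finite and symmetric, and let $\alpha>0$.
There is a smooth function $\vartheta$, compactly supported in $(-1/2,1/2)$ and with values in $[0,1]$, such that the following holds for all sufficiently large $Y$.
For each $\beta\in\mathcal B$ there is a trigonometric polynomial $\psi_\beta$ with $L_\beta=2\floor{Y\abs\beta/2}+1$ coefficients, each of modulus $L_\beta^{-1/2}$, such that $\psi_{-\beta}=\overline{\psi_\beta}$ and
\[
\abs{\psi_\beta(t)-\vartheta(t)e(Y\beta t^2/2)}\le\alpha\qquad(\abs t\le1/2).
\]
\end{enumerate}
\end{lemma}

The next lemma follows \cite[Section~4]{OAI2}.
We include its proof because we need exact equality in \eqref{eqnBalance}.

\begin{lemma}\label{lemBalance}
Let $0<\eta<1$.
There are a real trigonometric polynomial $\Phi(y)=\sum_{a\in\mathcal A}\gamma_ae(a\cdot y)$ on some torus $\T^m$ and a vector $v\in\R^m$ such that
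\begin{equation}\label{eqnBalance}
\abs\Phi\le1+\eta,\qquad\abs{\gamma_a}^2=\abs{a\cdot v}>0,\qquad1-\eta\le\sum_{a\in\mathcal A}\abs{\gamma_a}^2<1.
\end{equation}
The set $\mathcal A$ consists of at least two pairs $\pm a$, and distinct pairs are nonparallel.
\end{lemma}

\begin{proof}
Let $U_0=0$ and $U_j=U_{j-1}+\frac12(1-U_{j-1}^2)\cos(2\pi y_j)$.
Then $\abs{U_j}\le1$, the mean of $U_j$ is $0$, and
\[
\int U_j^2\ge\int U_{j-1}^2+\frac18\Bigl(1-\int U_{j-1}^2\Bigr)^2.
\]
So we may fix $U=U_j$, with $j\ge2$, such that $1-\eta<\int U^2<1$.
Write $U(y)=\sum_sb_se(s\cdot y)$ with all $b_s\ne0$.
The last nonzero coordinate of each frequency is $\pm1$.
The frequencies thus form pairwise nonparallel pairs $\pm s_1,\dots,\pm s_D$, and $D\ge2$.

Choose $v_0$ with $\rho_s=\abs{s\cdot v_0}>0$ for all frequencies $s$.
For each $i$, choose $W_i^0$ orthogonal to $s_i$ but to no other $s_l$.
Then choose $W_i^1$ with
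\[
s_i\cdot W_i^1=\frac{\abs{b_{s_i}}^2}{\rho_{s_i}\prod_{l\ne i}\abs{s_i\cdot W_l^0}}.
\]
With $W_i=W_i^0+\tau W_i^1$, we have $\tau^{-1}\prod_i\abs{s\cdot W_i}\to\abs{b_s}^2/\rho_s$ as $\tau\to0^+$.

Let $\alpha>0$ be small.
Apply Lemma~\ref{lemQuote}(b) to the numbers $s\cdot W_i$, and put
\[
\kappa_s=\frac1{\abs{b_s}}\Bigl(\frac{\rho_s}{\tau Y^D}\prod_iL_{s\cdot W_i}\Bigr)^{1/2}.
\]
By taking first $\tau$ small and then $Y$ large, we ensure that $\abs{\kappa_s-1}\le\alpha$ for all $s$.
Define
\[
\Phi(y,t)=\sum_s\kappa_sb_se(s\cdot y)\prod_{i=1}^D\psi_{s\cdot W_i}(t_i),
\qquad v=\Bigl(\frac{v_0}{\tau Y^D},0\Bigr).
\]
Every coefficient $\gamma_a$ lying over $s$ satisfies $\abs{\gamma_a}^2=\rho_s/(\tau Y^D)=\abs{a\cdot v}$.
Their sum is $\int U^2+O_U(\alpha)$.
For $t\in[-1/2,1/2]^D$, the function $\Phi$ differs by $O_U(\alpha)$ from
\[
\prod_i\vartheta(t_i)\cdot U\Bigl(y+\frac Y2\sum_iW_it_i^2\Bigr),
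\]
which is bounded by $1$.
This gives \eqref{eqnBalance} when $\alpha$ is small.
The assertion about $\mathcal A$ is inherited from the frequencies of $U$.
\end{proof}

\begin{lemma}\label{lemWindow}
Let $0<\eta<1$ and $\lambda_0=(1+\eta+\sqrt{2\eta})^{-1}$.
There is a bounded set $\Sigma\subset\R$, whose integer translates partition $\R$ up to a null set, with the following property.
For every $L\ge1$ there are functions $\mu:\R\to[-1,1]$ and $\mu^*\in L^2(\R)$ such that $\mu$ vanishes outside $[0,L]$ and has total variation $O_\eta(L)$, and
\[
\abs{\widehat{\mu^*}}=\lambda_0\sqrt L\,\one_\Sigma,\qquad\dbars{\mu-\mu^*}_{L^2(\R)}=O_\eta(L^{1/4}).
\]
\end{lemma}

\begin{proof}
Fix an interval $J\subseteq[0,1]$ and real numbers $\alpha\ne0$ and $\beta$.
Call a function
\[
\psi(t)=\gamma\,e\bigl(\beta t+\alpha t^2/(2L)\bigr)\one_J(t/L),\qquad\abs\gamma^2=\abs\alpha,
\]
a \textit{chirp with band} $I=\beta+\alpha J$.
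Completing the square and using the Fresnel integral, we get
\[
\abs{\hat\psi(-y)}=\sqrt L\Bigl(\one_I(y)+O_\alpha\Bigl(\frac1{1+\sqrt L\operatorname{dist}(y,\partial I)}\Bigr)\Bigr).
\]
Hence $\psi$ lies within $O_\alpha(L^{1/4})$ in $L^2(\R)$ of a function whose transform has modulus $\sqrt L\,\one_{-I}$.

Take $\Phi$ and $v$ from Lemma~\ref{lemBalance}.
Apply Lemma~\ref{lemQuote}(a) to one member $a$ of each pair in $\mathcal A$, with lengths $\abs{a\cdot v}$, and lift the points $\theta_h$ to $\R^m$.
For $(h-1)/N\le t/L<h/N$ put
\[
\mu_1(t)=\Phi\Bigl(t\theta_h+\frac L2\Bigl(\frac tL-\frac{h-1/2}N\Bigr)^2v\Bigr),
\]
and let $\mu_1$ vanish outside $[0,L)$.
By \eqref{eqnBalance}, $\mu_1$ is a sum of chirps.
Their bands have centers $a\cdot\theta_h$ and lengths $\abs{a\cdot v}/N$, so they are disjoint modulo $1$.

The part of $[-1/2,1/2]$ that these bands miss modulo $1$ is symmetric, and its measure $\rho$ lies in $(0,\eta]$.
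Write it as a union of intervals $\pm I_1,\dots,\pm I_r$, with $I_l\subseteq[0,1/2]$.
Partition $[0,1]$ into intervals $J_l$ of length $2\abs{I_l}/\rho$.
On $J_l$ take a chirp with $\alpha=\rho/2$ and band $I_l$, together with its complex conjugate.
The sum $\mu_2$ of all these chirps is real, and $\abs{\mu_2}\le\sqrt{2\eta}$.

Put $\mu=\lambda_0(\mu_1+\mu_2)$, and let $\Sigma=-\Sigma$ be the union of all the bands.
The number of chirps, and their data $J$, $\alpha$, $\beta$, depend only on $\eta$.
This gives the bound on the variation.
Replacing each chirp by its approximation gives $\mu^*$.
\end{proof}

\subsection{Rounding}
Fix $\eta$, and let $n$ be large in terms of $\eta$.
Put
\[
k=\Bigl\lfloor\frac{\log n}{4\log\log n}\Bigr\rfloor,\qquad P=\frac{n^{1/k}}4\ge k^4.
\]
The prime number theorem for progressions supplies the primes of Section~\ref{secProps}.
We have $4^{-k}n\le Q\le2^{-k}n$, so $L=\floor{n/Q}$ lies in $[2^k,4^k]$.

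Take $\mu$ and $\mu^*$ from Lemma~\ref{lemWindow}, and define
\[
\mu_x=Q\int_{x/Q}^{(x+1)/Q}\mu(t)\,dt,\qquad G(x)=\frac{g(x)\mu_x}w,\qquad G^*(x)=\frac{g(x)\mu^*(x/Q)}w.
\]
Then $G$ is supported in $\{0,\dots,n-1\}$.
When Lemma~\ref{lemGauss} is applied to $\mu^*$, exactly one term is nonzero almost everywhere.
Therefore $\abs{\widehat{G^*}}=\lambda\sqrt n$, where
\[
\lambda=\frac{\lambda_0}w\sqrt{\frac{LQ}n}\le1,\qquad\lambda\to\lambda_0\quad(n\to\infty).
\]
Applying the Cauchy--Schwarz inequality on each interval of length $1/Q$, we obtain
\begin{equation}\label{eqnGG}
\dbars{\hat G-\widehat{G^*}}_2\le\sqrt Q\,\dbars{\mu-\mu^*}_{L^2}+Q^{-1/2}\dbars{(\mu^*)'}_{L^2}\ll_\eta2^{-k/4}\sqrt n.
\end{equation}
Here $\dbars{(\mu^*)'}_{L^2}\ll_\eta\sqrt L$, because $\Sigma$ is bounded.

For $0<t<1$, let $\ell_t(x)$ be the sign of $\mu_x$ if $\abs{\mu_x}>t$, and $0$ otherwise.
Then
\[
G=\sum_S\frac{w_S}w\int_0^1\chi_S\ell_t\,dt.
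\]
This is a finite convex combination of functions with values in $\{0,\pm1\}$.
Write $\ell_t$ as a signed sum of the indicators of $N_t$ disjoint intervals, with $N_t$ minimal.
Then
\[
\int_0^1N_t\,dt\le\sum_x\int_0^1\abs{\ell_t(x+1)-\ell_t(x)}\,dt=\sum_x\abs{\mu_{x+1}-\mu_x}\ll_\eta L.
\]

Use Lemma~\ref{lemRound} with $m=k$ and the functions $z_1,\dots,z_k$.
By \eqref{eqnInterval} and Lemma~\ref{lemCancel}, the left side of \eqref{eqnHyp} is
\[
\ll_\eta L(1+\log n)\,2^k\sqrt Q\,(2/\sqrt P)^{k/3}.
\]
Since $P\to\infty$, we may take $\Delta=4^{-k}\sqrt n$.
With \eqref{eqnGG}, we obtain $f\in\LW_n$ such that
\[
\bigl\lVert\,\abs f-\lambda\sqrt n\,\bigr\rVert_1\ll_\eta2^{-k/40}\sqrt n.
\]
For large $n$, the left side is thus at most $n^{-1/(300\log\log n)}\sqrt n$.
This bound does not involve $\eta$.
Letting $\eta$ tend to $0$ sufficiently slowly with $n$ completes the proof.\qed

\section{Proof of Corollary~\ref{corMain}}\label{secCor}

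We first pass from $L_1$ to the Mahler measure.

\begin{lemma}\label{lemLog}
Let $n$ be large, and let $n^{-1/4}\le\epsilon\le\lambda\le1$.
Suppose that $f\in\LW_n$ satisfies $\bigl\lVert\abs f-\lambda\sqrt n\bigr\rVert_1\le\epsilon\sqrt n$.
Then there is $f^*\in\LW_n$ such that
\[
M(f^*)\ge\lambda\sqrt n\exp\Bigl(-C\frac\epsilon\lambda\log^2n\Bigr),
\qquad
\dbars{f^*}_q\le\bigl(\lambda+2\epsilon^{2/q-1}\bigr)\sqrt n
\]
for all $1\le q\le2$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $K=\lceil4\log_2n\rceil$ and $\tau=12^{-K^2}$.
Consider the $2^K$ polynomials obtained from $f$ by choosing its first $K$ signs freely.
The difference of any two is twice a nonzero polynomial of degree less than $K$ with coefficients in $\{0,\pm1\}$.
Such polynomials have at most $K3^K$ roots in all.

The points of the circle within $12^{-K}$ of one of these roots form a set of measure at most $K4^{-K}\le2^{-K}$.
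At any other point, the values of our $2^K$ polynomials are at least $2\tau$ apart, so at most one of them has modulus less than $\tau$.
By averaging, one of the polynomials, $f^*$, satisfies $\abs{f^*}<\tau$ only on a set of measure at most $2^{1-K}\le2n^{-4}$.

The roots of $f^*$ have modulus between $1/2$ and $2$, so $\dbars{\log\abs{f^*}}_2\ll n$.
By the Cauchy--Schwarz inequality,
\[
\int\log^+\frac\tau{\abs{f^*}}\ll\frac1n.
\]

Put $\Lambda=\lambda\sqrt n$ and $D=\abs{f^*}-\Lambda$.
Since $\abs{f-f^*}\le2K$ on the circle, we have $\dbars D_1\le2\epsilon\sqrt n$.
Also $\dbars D_2\le2\sqrt n$.
H\"older's inequality gives $\dbars D_q\le2\epsilon^{2/q-1}\sqrt n$, which proves the second assertion.

Where $\abs{f^*}\ge\Lambda/2$ we have $\log(\Lambda/\abs{f^*})\le2\abs D/\Lambda$.
The remaining set has measure at most $4\epsilon/\lambda$.
Therefore
\[
\log\frac\Lambda{M(f^*)}\le\frac{4\epsilon}\lambda+\frac{4\epsilon}\lambda\log\frac\Lambda\tau+O\Bigl(\frac1n\Bigr)\ll\frac\epsilon\lambda\log^2n.\qedhere
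\]
\end{proof}

Since $\dbars f_q$ increases with $q$, it suffices to prove (ii) and the upper bound in (i) for $1\le q<2$.
Part (ii) follows from Theorem~\ref{thmFull} and Lemma~\ref{lemLog}, with $\epsilon=n^{-1/(300\log\log n)}$.

For (i), take $R=2q/(2-q)\ge2$ in Theorem~\ref{thmPower}, and apply Lemma~\ref{lemLog} with $\epsilon=\lambda^R$.
We obtain
\[
\frac{M(f^*)}{\dbars{f^*}_q}\ge\frac{\exp(-C\lambda\log^2n)}{1+2\lambda}.
\]
Since $\lambda\le n^{-c}$, the upper bound follows.

For the lower bound, let $q>0$, let $f\in\LW_n$ with $n\ge2$, and put $t(u)=\log(\abs{f(e(u))}/M(f))$.
The function $\abs f^2-M(f)^2$ has Fourier coefficient $\pm1$ at frequency $n-1$.
Its modulus is at most $n^2\min(1,2\abs t)$.
Hence $\int\min(1,\abs t)\ge1/(2n^2)$.
As $t$ has mean zero,
\[
\Bigl(\frac{\dbars f_q}{M(f)}\Bigr)^q-1=\int\bigl(e^{qt}-1-qt\bigr)\gg_q\int\min(1,t^2)\ge\frac1{4n^4}.
\]
This completes the proof.\qed

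\section{The exponent $q=2$}\label{secFuture}

The rounding error in Lemma~\ref{lemRound} is concentrated, but it keeps its energy.
In Theorem~\ref{thmFull}, a proportion of about $1-\lambda_n^2$ of $\dbars f_2^2$ lies in tall narrow peaks.
These have almost no effect on $\dbars f_q$ for $q<2$, but they count in full at $q=2$.
Our argument gives no useful rate for $\lambda_n\to1$, since it relies on Lemma~\ref{lemQuote}(a).

Two questions remain.
Can the factor $\log\log n$ be removed from Theorem~\ref{thmFull}?
It arises because the product of $k$ distinct primes grows faster than exponentially in $k$, while those primes supply only $O(k)$ bits for the rounding.
The harder question is whether $\delta_2(n)$ also decays like a power of $n$.

\end{document}
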